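\documentclass[12pt]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem*{main}{Extended Delta Theorem}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\newcommand{\kk}{\mathbf{k}}
\newcommand{\aA}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\cc}{\mathbf{c}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Ht}{\tilde{H}}
\newcommand{\Ccal}{\mathcal{C}}
\newcommand{\Dcal}{\mathcal{D}}
\newcommand{\Pol}{\mathsf{P}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\up}{\mathsf{u}}
\newcommand{\dn}{\mathsf{d}}
\newcommand{\eps}{\varepsilon}
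\DeclareMathOperator{\CT}{CT}
\DeclareMathOperator{\dinv}{dinv}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\GL}{GL}

\title{A Short Proof of the Extended Delta Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 05E05; Secondary: 20C08}

\begin{document}

\begin{abstract}
We give a short proof of the Extended Delta Theorem, the formula for
$\Delta_{h_l}\Delta'_{e_{k-1}}e_n$ as a sum over partially labelled
Dyck paths. Each monomial coefficient of the two sides is the trace of
one operator, computed in two bases. From Macdonald theory we need only
the eigenvalues of the operator $D_0$ and the support of the Pieri
rule. The elliptic Hall algebra, the shuffle algebra, the Dyck path
algebra and the theory of LLT polynomials are not used.
\end{abstract}

\maketitle

\section{Introduction}

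We give a short proof of the \emph{Extended Delta Theorem}, conjectured
by Haglund, Remmel and Wilson \cite{HRW} and proved by Blasiak, Haiman,
Morse, Pun and Seelinger \cite{BHMPS}. We show that the coefficient of a
given monomial on either side is the graded trace of the same operator
on a polynomial ring. The monomial basis of that ring yields the
symmetric function side, and a basis of non-symmetric Hall--Littlewood
polynomials yields the combinatorial side. Three standard facts are
quoted without proof: two on Macdonald polynomials
(Proposition~\ref{p:facts}), and the braid relations for the
Demazure--Lusztig operators.

The subject goes back to the ring of diagonal coinvariants, whose
bigraded Frobenius character Haiman \cite{Haiman} identified as
$\Delta'_{e_{n-1}}e_n$. The \emph{Shuffle Theorem}, proposed in
\cite{HHLRU} and established by Carlsson and Mellit \cite{CM}, writes
this character as a sum over labelled Dyck paths. The \emph{Delta
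Conjecture} of \cite{HRW} does the same for every $\Delta'_{e_{k-1}}e_n$.
Its rise version was proved by D'Adderio and Mellit \cite{DM}, and its
valley version recently by Bai, Gu, Lin, Qiu and Zhang \cite{BGLQZ}, in
both cases with the Dyck path algebra of \cite{CM}. The extended rise
version \cite[Conjecture 7.4]{HRW} is the following statement, whose
terms are defined in \S\ref{s:statement}.

\begin{main}
For $l\geq0$ and $1\leq k\leq n$,
\begin{equation}\label{e:main}
\Delta_{h_l}\Delta'_{e_{k-1}}e_n=\langle z^{n-k}\rangle
\sum_{\pi\in\mathbf D_{n+l}}\ \sum_{P\in\mathbf L_l(\pi)}
q^{\dinv(P)}\,t^{\area(\pi)}X^P
\prod_{r_i(\pi)=r_{i-1}(\pi)+1}\bigl(1+z\,t^{-r_i(\pi)}\bigr).
\end{equation}
\end{main}

The proof in \cite{BHMPS} passes through a raising operator series. It
reaches the series from the left hand side by means of the elliptic Hall
algebra, its symmetries, its action on symmetric functions and its
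shuffle algebra realization. From the right hand side it uses the theory
of LLT series and the Cauchy identity developed in \cite{paths}. Ben
Dali, Bonzom and Do\l\k{e}ga \cite{BBD} later reproved the key step of
the first half with a calculus of path operators. D'Adderio,
Interdonato, Iraci and Pagaria \cite{DIIP} showed how to treat the
operators involved within the Dyck path algebra.

We keep the meeting point of \cite{BHMPS}, written as a constant term,
and shorten both halves. The steps are as follows.

Theorem~\ref{t:LHS} expresses the left hand side of \eqref{e:main} by
constant terms. For this we need the commutators of all the operators
$\Delta_{p_r}$ with certain operators of Negu\c{t}, but we calculate
only the case $r=1$. For general $r$, a failure of the expected formula
would force $1+qt+\dots+(qt)^{n-1}$ to divide a difference
$B_\lambda-B_\mu$, which is impossible. This divisibility argument takes
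the place of the elliptic Hall algebra.

Theorem~\ref{t:RHS} expresses the right hand side by sums of diagonal
matrix entries. It follows from the definition of $\dinv$ and two Pieri
rules. Theorem~\ref{t:trace} then identifies the two expressions as one
trace. No dual basis, LLT series or standardization of labellings is
needed. The Shuffle Theorem and the rise Delta Theorem, which are special
cases of \eqref{e:main}, are proved along the way.

To our knowledge the divisibility argument and the trace computation are
new. Most of the intermediate statements are not, although we prove all
of them. The operators $D_\bb$ and their commutator identity are due to
Negu\c{t} \cite{Negut14,Negut18}, and our proof of that identity is a
special case of the calculation in \cite[\S4.2]{BHMPS}.
Proposition~\ref{p:Delta} and Theorem~\ref{t:LHS} correspond to results
of \cite[\S4]{BHMPS}, and the encoding of paths in \S\ref{ss:transform}
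to \cite[\S5]{BHMPS}. The Pieri rules appear in \cite{paths} and
\cite[\S6]{BHMPS}. Proposition~\ref{p:projection} is a reproducing
kernel form of the Cauchy identity \cite[Theorem 5.1.1]{paths}; its
reduction to two variables follows the method of Mimachi and Noumi
\cite{MN}. A different link between Negu\c{t}'s elements and traces in
affine Hecke theory is given by Gorsky and Negu\c{t} \cite{GN}.

\section{The Extended Delta Theorem}\label{s:statement}

We define the two sides of \eqref{e:main} and fix some notation. We write
$\NN=\{0,1,\dots\}$ and $[m]=\{1,\dots,m\}$, and all intervals consist of
integers. For $\aA\in\ZZ^m$ we put $|\aA|=\sum a_i$, and $\aA\leq\bb$ is
meant entrywise. The indicator vector of $I\subseteq[m]$ is $\eps_I$, and
$\one(\cdot)$ is $1$ or $0$ as its argument is true or false. The
coefficient of a basis element $v$ in $F$ is $\langle v\rangle F$.

For variables $x=x_1,\dots,x_m$ we set $\bar x_i=x_i^{-1}$. Denominators
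are always expanded as geometric series in the ratios $x_j/x_i$ with
$i<j$, and $\CT$ is the constant term in $x$. Note that $\CT$ vanishes on
a series that is antisymmetric in two of the $x_i$.

\subsection{Symmetric function side}

Let $\Lambda$ be the algebra of symmetric functions in
$X=X_1,X_2,\dots$ over $\kk=\QQ(q,t)$, with $e_r,h_r,p_r$ as in
\cite{Mac95}. The modified Macdonald polynomials $\Ht_\mu$, in the
conventions of \cite{GHT,BHMPS}, form a homogeneous basis of $\Lambda$
with $\Ht_\varnothing=1$. Put
\[
B_\mu=\sum_{j\geq1}\ \sum_{i=1}^{\mu_j}q^{i-1}t^{j-1}.
\]
For $\beta\in\ZZ[q,t]$, let $f\mapsto f[\beta]$ be the $\kk$-algebra map
$\Lambda\to\kk$ with $p_r[\beta]=\beta(q^r,t^r)$. The eigenoperators in
\eqref{e:main} are
\[
\Delta_f\Ht_\mu=f[B_\mu]\,\Ht_\mu,\qquad
\Delta'_f\Ht_\mu=f[B_\mu-1]\,\Ht_\mu .
\]
Both depend multiplicatively on $f$.

\subsection{The combinatorial side}

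\begin{defn}
A \emph{Dyck path} $\pi\in\mathbf D_N$ is a walk on $\NN$ from $0$ to $0$
with $N$ up steps $\up$ and $N$ down steps $\dn$. (These are the south
and east steps of \cite{BHMPS}.) Let $r_i=r_i(\pi)$ be the height at
which the $i$-th up step starts, and put $\area(\pi)=\sum r_i$. An index
$i>1$ is a \emph{rise} if $r_i=r_{i-1}+1$.

The set $\mathbf L_l(\pi)$ of \emph{partial labellings} consists of the
$P\in\NN^N$ with exactly $l$ zeros such that $P_1\neq0$ and $P_{i-1}<P_i$
for every rise $i$. We regard $P_i$ as a label on the $i$-th up step and
set $X^P=\prod_{P_i\neq0}X_{P_i}$. Finally, $\dinv(P)$ counts the pairs
$i<j$ with
\[
r_i=r_j\ \text{ and }\ P_i<P_j,\qquad\text{or}\qquad
r_i=r_j+1\ \text{ and }\ P_i>P_j .
\]
\end{defn}

As in \cite{HRW,BHMPS}, we transfer the weights from rises to down steps.
A \emph{marking} of $\pi$ is a set of down steps, each of which is
immediately followed by a down step. Its \emph{reduced area} is the sum
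of the heights at which the unmarked down steps end.

\begin{lemma}\label{l:marking}
The coefficient of $z^s$ in
$t^{\area(\pi)}\prod_{\text{rises }i}(1+zt^{-r_i})$ is the sum of
$t^{\text{reduced area}}$ over the markings of $\pi$ of size $s$.
\end{lemma}

\begin{proof}
For each $r\geq1$ the path goes from $r-1$ to $r$ as often as from $r$ to
$r-1$. So $\area(\pi)$ is the sum of the final heights of all down steps.
Discarding the peaks $\up\dn$ at height $r$, we also see that there are
as many factors $\up\up$ as factors $\dn\dn$ with midpoint at height $r$.
The former are the rises with $r_i=r$, and the latter are the markable
steps ending at height $r$.
\end{proof}

\section{Background on the operators \texorpdfstring{$D_\bb$}{Db}}

\subsection{The vertex operator}

Set $M=(1-q)(1-t)$ and
\[
\zeta(u)=\frac{(1-u)(1-qtu)}{(1-qu)(1-tu)}=1-Mu+\cdots,\qquad
\Gamma(x)=\sum_{r\geq0}e_r\,x^r=\prod_{c\geq1}(1+xX_c).
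\]
Let $\tau_x\colon\Lambda\to\Lambda[x^{-1}]$ be the algebra map determined
by $\tau_x\Gamma(y)=\zeta(y/x)\Gamma(y)$. Equivalently,
$\tau_xp_r=p_r+(-x)^{-r}p_r[M]$, so the maps $\tau_x$ for different $x$
commute. Define operators $D_b$ on $\Lambda$ by
\[
D(x)=\sum_{b\in\ZZ}D_b\,x^b=\Gamma(x)\,\tau_x .
\]
The operator $D_b$ has degree $b$ and preserves the subring
$\ZZ[q,t][e_1,e_2,\dots]$. We have $D_b\cdot1=e_b$, which is zero for
$b<0$. Moving each $\tau$ to the right gives
\begin{equation}\label{e:normal}
D(x_1)\cdots D(x_m)=\prod_{i<j}\zeta(x_j/x_i)\cdot
\Gamma(x_1)\cdots\Gamma(x_m)\,\tau_{x_1}\cdots\tau_{x_m}.
\end{equation}

After $x\mapsto-x$, our $D_0$ becomes the usual plethystic operator
$F\mapsto\langle x^0\rangle\,\Omega[-xX]\,F[X+M/x]$. We use the following
two facts about the $\Ht_\mu$ and no others.

\begin{prop}[{\cite[Theorem 1.2]{GHT}, \cite[VI (6.24)]{Mac95}}]
\label{p:facts}\leavevmode
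\begin{enumerate}
\item[(i)] $D_0\Ht_\mu=(1-MB_\mu)\Ht_\mu$. That is,
$\Delta_{e_1}=(1-D_0)/M$.
\item[(ii)] $e_1\Ht_\mu$ is a linear combination of those $\Ht_\lambda$
for which $\lambda$ is obtained from $\mu$ by adding one box.
\end{enumerate}
\end{prop}

Write $e_1^\bullet$ for multiplication by $e_1$. Since
$\tau_xe_1=e_1-M/x$, we have $[D_0,e_1^\bullet]=-MD_1$, and so
\begin{equation}\label{e:D1}
D_1=[\Delta_{e_1},e_1^\bullet].
\end{equation}

\subsection{Negu\c{t}'s operators}

\begin{defn}
For $\bb\in\NN^m$, put
\[
D_\bb=\CT\frac{\bar x^{\bb}\,D(x_1)\cdots D(x_m)}
{\prod_{i<m}(1-qt\,x_{i+1}/x_i)}
=\sum_{\mathbf j\in\NN^{m-1}}(qt)^{|\mathbf j|}
D_{b_1+j_1}D_{b_2-j_1+j_2}\cdots D_{b_m-j_{m-1}}.
\]
\end{defn}

The last $m-i$ factors of a term have total degree
$b_{i+1}+\dots+b_m-j_i$, so only finitely many terms act nontrivially on
a given element of $\Lambda$. Hence $D_\bb$ is an operator of degree
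$|\bb|$ that preserves $\ZZ[q,t][e_1,e_2,\dots]$. For $\cc\in\NN^{m'}$
with $c_1>0$, the definition gives
\begin{align}
D_\bb D_\cc&=D_{(\bb,\cc)}
-qt\,D_{(b_1,\dots,b_{m-1},\,b_m+1,\,c_1-1,\,c_2,\dots,c_{m'})},
\label{e:product}\\
D_{(\bb,0)}\cdot1&=D_\bb\cdot1.\label{e:zero}
\end{align}
Moreover, \eqref{e:normal} yields
\begin{equation}\label{e:vacuum}
D_\bb\cdot1=\CT\ \bar x^{\bb}\,\Gamma(x_1)\cdots\Gamma(x_m)\,W,
\qquad\text{where}\quad
W=\frac{\prod_{i<j}\zeta(x_j/x_i)}{\prod_{i<m}(1-qt\,x_{i+1}/x_i)}.
\end{equation}

\section{Reformulation of the symmetric function side}

\subsection{Commutator identity}

\begin{prop}\label{p:commutator}
For $\bb\in\NN^m$,
\[
[\Delta_{e_1},D_\bb]=\sum_{i=1}^m\sum_{j=1}^{b_i}
D_{(b_1,\dots,b_{i-1},\,j,\,b_i-j,\,b_{i+1},\dots,b_m)}.
\]
\end{prop}

\begin{proof}
We use variables $x_0,\dots,x_m$. Put $u_i=x_i/x_{i-1}$ for $i\in[m]$,
$u_0=u_{m+1}=0$, and $Q=\prod_{i=1}^m(1-qtu_i)$. For a homogeneous series
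$G$, let $\Ccal(G)=\CT\,G\,D(x_0)\cdots D(x_m)$. For $0\leq i\leq m$, let
$\phi_i$ and $G_i$ be the monomial $\bar x^\bb$ and the series
$\bar x^\bb/\prod_{j<m}(1-qt\,x_{j+1}/x_j)$, written in the variables
$x_0,\dots,x_m$ with $x_i$ omitted. Thus
\[
G_i=\frac{\phi_i}{Q}\cdot
\frac{(1-qtu_i)(1-qtu_{i+1})}{1-qtu_iu_{i+1}},\qquad
\Ccal(G_0)=D_0D_\bb,\qquad \Ccal(G_m)=D_\bb D_0 .
\]

The series $G_{i-1}-G_i$ is antisymmetric in $x_{i-1},x_i$. By
\eqref{e:normal}, $D(x_0)\cdots D(x_m)/\zeta(u_i)$ is symmetric in these
two variables. Neither involves an expansion in $x_i/x_{i-1}$, so their
product is antisymmetric and $\Ccal\bigl((G_{i-1}-G_i)/\zeta(u_i)\bigr)=0$.
Now
\[
\frac1{\zeta(u)}=1+Mg(u),\qquad\text{where}\quad
g(u)=\frac{u}{(1-u)(1-qtu)}.
\]
Therefore
\[
[\Delta_{e_1},D_\bb]=-\frac1M\sum_{i=1}^m\Ccal(G_{i-1}-G_i)
=\Ccal\Bigl(\sum_{i=1}^m g(u_i)(G_{i-1}-G_i)\Bigr).
\]
We sum by parts twice, using $g(0)=0$ and the identity
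\[
g(v)-g(u)=\Bigl(\frac v{1-v}-\frac u{1-u}\Bigr)
\frac{1-qtuv}{(1-qtu)(1-qtv)}.
\]
This turns the argument of $\Ccal$ into
\[
\sum_{i=0}^m\bigl(g(u_{i+1})-g(u_i)\bigr)G_i
=\frac1Q\sum_{i=1}^m\frac{u_i}{1-u_i}(\phi_{i-1}-\phi_i)
=\sum_{i=1}^m\sum_{j=1}^{b_i}\frac{u_i^j\phi_{i-1}}{Q},
\]
where the last step uses $\phi_i=u_i^{b_i}\phi_{i-1}$. The monomial
$u_i^j\phi_{i-1}$ is $\phi_{i-1}$ with $\bar x_i^{\,b_i}$ replaced by
$\bar x_{i-1}^{\,j}\bar x_i^{\,b_i-j}$, so $\Ccal$ sends the terms of the
last sum to the stated operators.
\end{proof}

\subsection{Action of the eigenoperators}

Let $n\geq1$. A word that contains $n$ letters $\sS$ and some letters
$\sE$, starts with $\sS$ and ends with $\sE$ can be written uniquely in
each of the forms
\begin{equation}\label{e:word}
\sS^{b_1}\sE\,\sS^{b_2}\sE\cdots\sS^{b_m}\sE
=\sS\sE^{a_1}\,\sS\sE^{a_2}\cdots\sS\sE^{a_n}\cdot\sE .
\end{equation}
This matches the $\bb\in\NN^m$ having $b_1>0$ and $|\bb|=n$ with the
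$\aA\in\NN^n$ having $|\aA|=m-1$. Define a linear map $\Dcal_n$ from
$\kk[w_1,\dots,w_n]$ to operators of degree $n$ by
$\Dcal_n[w^\aA]=D_\bb$. The identities above become
\begin{gather}
\Dcal_n[1]\cdot1=e_n,\qquad
\Dcal_n[w_n\phi]\cdot1=\Dcal_n[\phi]\cdot1,\label{e:Da}\\
\Dcal_i[\phi]\,\Dcal_{n-i}[\psi]=\Dcal_n\bigl[(w_i-qt\,w_{i+1})\,
\phi(w_1,\dots,w_i)\,\psi(w_{i+1},\dots,w_n)\bigr],\label{e:Db}\\
[\Delta_{e_1},\Dcal_n[\phi]]=\Dcal_n[(w_1+\dots+w_n)\phi].\label{e:Dc}
\end{gather}
Indeed, $\Dcal_n[1]=D_n$, and multiplication by $w_n$ appends a zero to
$\bb$, so \eqref{e:zero} gives \eqref{e:Da}. In \eqref{e:product} the
first term concatenates two words, which puts an extra $\sE$ after the
$i$-th $\sS$, and the second term moves that $\sE$ past the next $\sS$.
This gives \eqref{e:Db}. The terms in Proposition~\ref{p:commutator}
insert an $\sE$ after each $\sS$ in turn, which gives \eqref{e:Dc}.

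\begin{lemma}\label{l:divide}
If $\lambda,\mu$ are partitions with $|\lambda|-|\mu|=n\geq2$, then
$1+qt+\dots+(qt)^{n-1}$ does not divide $B_\lambda-B_\mu$ in $\ZZ[q,t]$.
\end{lemma}

\begin{proof}
Suppose it does, and set $t=q^{-1}$. Then all coefficients of the Laurent
polynomial $(B_\lambda-B_\mu)(q,q^{-1})$ are multiples of $n$. The
coefficient of $q^s$ in $B_\lambda(q,q^{-1})$ is the length of the $s$-th
diagonal of $\lambda$. When $s$ increases by one, this length drops by
$0$ or $1$ if $s\geq0$, and grows by $0$ or $1$ if $s<0$. The same holds
for $\mu$. So consecutive coefficients of the difference differ by at
most $1$. Being multiples of $n$, they are all equal, hence all zero. But
their sum is $n$.
\end{proof}

\begin{prop}\label{p:Delta}
For all $n,r\geq1$ and $\phi\in\kk[w_1,\dots,w_n]$,
\[
[\Delta_{p_r},\Dcal_n[\phi]]=\Dcal_n[p_r(w_1,\dots,w_n)\,\phi].
\]
\end{prop}

\begin{proof}
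We use induction on $n$. Fix partitions with $|\lambda|-|\mu|=n$ and put
\[
\beta=B_\lambda-B_\mu,\qquad
L(\phi)=\langle\Ht_\lambda\rangle\,\Dcal_n[\phi]\Ht_\mu,\qquad
K(\phi)=L\bigl((p_r(w)-p_r[\beta])\,\phi\bigr).
\]
Then $K(\phi)$ is the $(\lambda,\mu)$ matrix entry of the right hand side
minus the left hand side, and we must show that $K=0$. By \eqref{e:Dc},
both $L$ and $K$ vanish on the ideal generated by $w_1+\dots+w_n-\beta$.

Let $n=1$. Then $L(\phi)=\phi(\beta)L(1)$, and
$L(1)=\beta\,\langle\Ht_\lambda\rangle\,e_1\Ht_\mu$ by \eqref{e:D1}. By
Proposition~\ref{p:facts}(ii), either $L=0$ or $\beta$ is a monomial
$q^it^j$. In the second case $p_r[\beta]=\beta^r$. In both cases $K=0$.

Let $n\geq2$. The commutator with $\Delta_{p_r}$ is a derivation, and
$p_r(w)$ is additive in the variables. So \eqref{e:Db} and the induction
hypothesis show that $K$ also vanishes on the ideal generated by
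$w_i-qt\,w_{i+1}$, for each $i<n$. Modulo the sum of all these ideals,
every polynomial is congruent to a constant, and
\[
w_n\equiv\xi:=\frac{\beta}{1+qt+\dots+(qt)^{n-1}}.
\]
Hence it suffices to prove $K(1)=0$, and we know that
$K(w_n^a)=\xi^aK(1)$ for all $a\geq0$.

If $\phi$ has coefficients in $\ZZ[q,t]$, then so does the matrix of
$\Dcal_n[\phi]$ in the basis of products of the $e_i$. The value
$L(\phi)$ is a fixed $\kk$-linear combination of finitely many entries of
this matrix. So there is a nonzero $c\in\ZZ[q,t]$ such that
\[
c\,\xi^aK(1)=c\,K(w_n^a)\in\ZZ[q,t]\qquad\text{for all }a\geq0.
\]
If $K(1)\neq0$, unique factorization forces $\xi\in\ZZ[q,t]$,
contradicting Lemma~\ref{l:divide}.
\end{proof}

\subsection{The constant term}

Fix $n,k,l$ as in \eqref{e:main} and set $m=k+l$. For a sequence
$\nu=(\nu_1,\nu_2,\dots)$ in $\NN$ with sum $n$, put
$e_\nu=\prod_ce_{\nu_c}$ and
\begin{equation}\label{e:Phi}
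\Phi_\nu=\frac{h_{n-k}(\bar x_1,\dots,\bar x_m)\;
e_\nu(x_1,\dots,x_m)\;e_l(x_2,\dots,x_m)}{x_1\cdots x_m}.
\end{equation}
This Laurent polynomial is homogeneous of degree zero.

\begin{thm}\label{t:LHS}
The coefficient of $X^\nu$ in $\Delta_{h_l}\Delta'_{e_{k-1}}e_n$ is
$\CT\,\Phi_\nu W$.
\end{thm}

\begin{proof}
We have $\Delta_{p_r}\cdot1=0$ and $\Delta'_{p_r}=\Delta_{p_r}-1$. So
Proposition~\ref{p:Delta} and \eqref{e:Da} give
\[
\Delta_f\,\Dcal_n[\phi]\cdot1=\Dcal_n[f(w_1,\dots,w_n)\phi]\cdot1,\qquad
\Delta'_f\,\Dcal_n[\phi]\cdot1=\Dcal_n[f(w_1,\dots,w_{n-1})\phi]\cdot1
\]
for $f=p_r$, and therefore for all $f\in\Lambda$. In particular,
\[
\Delta_{h_l}\Delta'_{e_{k-1}}e_n=
\Dcal_n[h_l(w_1,\dots,w_n)\,e_{k-1}(w_1,\dots,w_{n-1})]\cdot1 .
\]
The polynomial in brackets has degree $m-1$. Its coefficient of $w^\aA$
is $\binom{s}{k-1}$, where $s=\#\{i<n:a_i>0\}$. This $s$ is the number of
factors $\sE\sS$ in the word \eqref{e:word}, so also
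$s=\#\{j>1:b_j>0\}$. Summing over $\bb\in\NN^m$ with $b_1>0$ and
$|\bb|=n$, we get
\[
\sum_\bb\binom{s}{k-1}\bar x^\bb
=\bar x_1\,e_{k-1}(\bar x_2,\dots,\bar x_m)\,h_{n-k}(\bar x)
=\frac{e_l(x_2,\dots,x_m)\,h_{n-k}(\bar x)}{x_1\cdots x_m}.
\]
Now apply \eqref{e:vacuum}, noting that
$\langle X^\nu\rangle\,\Gamma(x_1)\cdots\Gamma(x_m)=e_\nu(x)$.
\end{proof}

\section{Reformulation of the combinatorial side}

\subsection{Statement}

The next theorem, proved in \S\ref{ss:transform}, is the counterpart of
Theorem~\ref{t:LHS}. It involves the basis $\{E_\aA\}$ of
$\QQ(q)[x_1^{\pm1},\dots,x_m^{\pm1}]$ given in Definition~\ref{d:E}.

\begin{thm}\label{t:RHS}
With $m=k+l$, the coefficient of $X^\nu$ on the right hand side of
\eqref{e:main} is
\[
\sum_{\aA\in\NN^{m-1}}t^{|\aA|}\,
\langle E_{(\aA,0)}\rangle\,\Phi_\nu E_{(0,\aA)} .
\]
\end{thm}

\subsection{Non-symmetric Hall--Littlewood polynomials}

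Let $s_i$ exchange $x_i$ and $x_{i+1}$. The Demazure--Lusztig operators
\begin{equation}\label{e:T}
T_ig=qg+\frac{x_i-qx_{i+1}}{x_i-x_{i+1}}\,(s_ig-g)
\end{equation}
satisfy $T_iT_{i+1}T_i=T_{i+1}T_iT_{i+1}$, and $T_iT_j=T_jT_i$ for
$|i-j|>1$; see \cite[\S4.3]{Mac03}. So $T_\sigma$ is defined for
$\sigma\in S_m$ by any reduced word. The operator $T_i$ preserves degrees
and polynomials, commutes with multiplication by $s_i$-invariants, and
satisfies
\begin{equation}\label{e:Tvalues}
T_i1=q,\qquad T_ix_{i+1}=x_i,\qquad
T_i(x_i-qx_{i+1})=-(x_i-qx_{i+1}).
\end{equation}

\begin{defn}\label{d:E}
For $\aA\in\ZZ^m$, let $\aA^-$ be its weakly increasing rearrangement,
and let $\sigma$ be the shortest permutation taking $\aA^-$ to $\aA$. Set
$E_\aA=T_\sigma x^{\aA^-}$.
\end{defn}

Call the passage from $\aA$ to $s_i\aA$ a \emph{move} if $a_i<a_{i+1}$.
Every $\aA$ is reached from $\aA^-$ by moves.

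\begin{lemma}\label{l:E}\leavevmode
\begin{enumerate}
\item[(i)] $T_iE_\aA=E_{s_i\aA}$ if $a_i<a_{i+1}$, and $T_iE_\aA=qE_\aA$
if $a_i=a_{i+1}$.
\item[(ii)] $E_{\aA+(1^m)}=x_1\cdots x_mE_\aA$. The $E_\aA$ are a basis
of the Laurent polynomials over $\QQ(q)$, and those with $\aA\in\NN^m$
are a basis of the polynomials.
\item[(iii)] For $\aA\in\NN^{m-1}$ and $c\in\NN$,
\[
E_{(0,\aA)}=E_\aA(x_2,\dots,x_m),\qquad
E_{(\aA,c)}\big|_{x_m=0}=\one(c=0)\,E_\aA(x_1,\dots,x_{m-1}).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The permutation $\sigma$ keeps equal entries in order, so
$T_iT_\sigma=T_{s_i\sigma}$ when $a_i\leq a_{i+1}$. If $a_i<a_{i+1}$,
then $s_i\sigma$ is the shortest permutation for $s_i\aA$. If
$a_i=a_{i+1}$, then $s_i\sigma=\sigma s_j$ for an $s_j$ fixing $\aA^-$.
Hence $T_iT_\sigma=T_\sigma T_j$, and $T_jx^{\aA^-}=qx^{\aA^-}$.

(ii) The formula holds because $x_1\cdots x_m$ is symmetric. Each $E_\aA$
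has degree $|\aA|$ and coefficients in $\ZZ[q]$, and equals $x^\aA$ at
$q=1$. So the $E_\aA$ with $\aA\in\NN^m$ form a basis of the polynomials
in each degree. Dividing by powers of $x_1\cdots x_m$ gives the rest.

(iii) The first formula is clear from the definition. For the second, the
$T_i$ with $i<m-1$ commute with setting $x_m=0$, so by (i) we may assume
that $\aA$ is weakly increasing. Then
$E_{(\aA,c)}=T_{m-1}\cdots T_p\,x^\bb$, where $\bb=(\aA,c)^-$, $b_p=c$,
and $b_i>c\geq0$ for $i>p$. If a polynomial $g$ is divisible by
$x_{i+1}$, then \eqref{e:T} gives
$(T_ig)|_{x_{i+1}=0}=s_i(g|_{x_i=0})$. This applies to
$g=T_{i-1}\cdots T_p\,x^\bb$ for each $p\leq i<m$. Hence
\[
E_{(\aA,c)}\big|_{x_m=0}
=s_{m-1}\cdots s_p\bigl(x^\bb|_{x_p=0}\bigr)=\one(c=0)\,x^\aA.\qedhere
\]
\end{proof}

\subsection{Pieri rules}

For $I\subseteq[m]$ and $\aA\leq\bb$ in $\ZZ^m$, define
\begin{align*}
\inv(\aA,I)&=\#\{i<j: i\notin I,\ j\in I,\ a_i=a_j+1\},\\
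d(\aA,\bb)&=\sum_{i<j}\bigl|[a_i,b_i)\cap[a_j,b_j]\bigr|.
\end{align*}

\begin{lemma}\label{l:e}
$\displaystyle e_r(x)\,E_\aA=\sum_{I\subseteq[m],\ |I|=r}
q^{\inv(\aA,I)}E_{\aA+\eps_I}$.
\end{lemma}

\begin{proof}
Suppose $\aA$ is weakly increasing, so that $\inv(\aA,I)=0$. Then
$\aA+\eps_I$ is reached from its increasing rearrangement by moves of the
form $(c,c+1)\to(c+1,c)$. Since $T_ix_{i+1}=x_i$, we get
$E_{\aA+\eps_I}=x^{\aA+\eps_I}$, and the formula holds.

Now suppose it holds for some $\aA$ with $a_i<a_{i+1}$, and apply $T_i$.
The left hand side becomes $e_r(x)E_{s_i\aA}$. By Lemma~\ref{l:E}(i),
$E_{\aA+\eps_I}$ becomes $E_{s_i\aA+\eps_{s_iI}}$, with an extra factor
$q$ exactly when $i\in I$, $i+1\notin I$ and $a_{i+1}=a_i+1$. In that
case $\inv(s_i\aA,s_iI)=\inv(\aA,I)+1$, and otherwise these two numbers
are equal. So the formula holds for $s_i\aA$.
\end{proof}

\begin{lemma}\label{l:h}
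$\displaystyle h_s(\bar x)\,E_\bb=\sum_{\aA\leq\bb,\ |\bb-\aA|=s}
q^{d(\aA,\bb)}E_\aA$.
\end{lemma}

\begin{proof}
Let $H_s$ be the linear operator sending each $E_\bb$ to the right hand
side. As $H_0=1$, it suffices to verify the recurrence
$\sum_{r=0}^s(-1)^rH_{s-r}\,e_r(\bar x)=0$ for $s>0$. Since
$e_r(\bar x)=e_{m-r}(x)/(x_1\cdots x_m)$, Lemma~\ref{l:e} gives
\[
e_r(\bar x)E_\bb=\sum_{|J|=r}q^{\inv(\bb,[m]\setminus J)}E_{\bb-\eps_J}.
\]
So we must show, for $\aA\leq\bb$ with $Z=\{i:a_i<b_i\}$ nonempty, that
\begin{equation}\label{e:alternating}
\sum_{J\subseteq Z}(-1)^{|J|}
q^{\,d(\aA,\bb-\eps_J)+\inv(\bb,[m]\setminus J)}=0.
\end{equation}
Passing from $\bb$ to $\bb-\eps_J$ removes the top point of the intervals
indexed by $J$. By inclusion--exclusion, a pair $i<j$ contributes
\[
\bigl|[a_i,b_i)\cap[a_j,b_j]\bigr|
-\one(i\in J,\ a_j<b_i\leq b_j)-\one(j\in J,\ a_i\leq b_j<b_i)
\]
to the exponent in \eqref{e:alternating}. Hence the sum equals
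$q^{d(\aA,\bb)}\prod_{p\in Z}(1-q^{-n_p})$, where
\[
n_p=\#\{j>p:a_j<b_p\leq b_j\}+\#\{i<p:a_i\leq b_p<b_i\}.
\]
All indices counted by $n_p$ lie in $Z$. If $p$ is the last index in $Z$
at which $b_p$ attains its maximum over $Z$, then $n_p=0$, and the
product vanishes.
\end{proof}

\subsection{Transforming the combinatorial side}\label{ss:transform}

By Lemma~\ref{l:marking}, the right hand side of \eqref{e:main} is a sum
over partially labelled paths with $n-k$ marked and $m=k+l$ unmarked down
steps. Cut such a path after each unmarked down step. Each of the $m$
pieces consists of zero or more up steps followed by one or more down
steps. Say that piece $j$ climbs from height $a_{j-1}$ to height $b_j+1$
and then descends to $a_j$. Here $a_0=a_m=0$ and $a_j\leq b_j$. The
reduced area is $|\aA|$, where $\aA=(a_1,\dots,a_{m-1})\in\NN^{m-1}$.

The only conditions on the order of the labels are that they increase
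within each piece. So the labelling is determined by the sets $I_c$ of
pieces that contain the label $c$, for $c\geq0$. Put
\[
\eta^c=(0,\aA)+\eps_{I_0}+\dots+\eps_{I_{c-1}} .
\]
Then $\eta^c_j$ is the height reached in piece $j$ by its steps with
labels less than $c$, and $\eta^c=\bb+(1^m)$ for large $c$. In this way
the marked labelled paths with $X^P=X^\nu$ correspond bijectively to the
data $\aA\in\NN^{m-1}$ and $I_0,I_1,\ldots\subseteq[m]$ satisfying
\begin{equation}\label{e:data}
1\notin I_0,\qquad |I_0|=l,\qquad |I_c|=\nu_c\ \ (c\geq1),\qquad
\bb\geq(\aA,0).
\end{equation}
For such data the number of marks, $|\bb|-|\aA|$, is automatically $n-k$.

\begin{lemma}\label{l:dinv}
$\displaystyle\dinv(P)=d((\aA,0),\bb)+\sum_{c\geq0}\inv(\eta^c,I_c)$.
\end{lemma}

\begin{proof}
We count the dinv pairs by their later member. Consider the step with
label $c$ in piece $j$, which starts at height $r=\eta^c_j$. Earlier
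steps of the same piece start below $r$ and form no pair with it. In a
piece $i<j$, the steps with labels less than $c$ start at the heights in
$[a_{i-1},\eta^c_i)$, and those with labels greater than $c$ start at the
heights in $[\eta^{c+1}_i,b_i+1)$. So the number of pairs with piece $i$
is
\[
\one(a_{i-1}\leq r)-\one(\eta^c_i\leq r)
+\one(\eta^{c+1}_i\leq r+1)-\one(b_i\leq r).
\]
The two middle terms add up to $\one(i\notin I_c,\ \eta^c_i=\eta^c_j+1)$.
Their total contribution is therefore $\sum_c\inv(\eta^c,I_c)$.

When the two outer terms are summed over $i<j$, we may replace $a_{i-1}$
by $a_i$, because $a_0$ and $a_{j-1}$ are both at most $r$. The sum is
then $\#\{i<j:r\in[a_i,b_i)\}$. As the step varies in piece $j$, the
height $r$ runs over $[a_{j-1},b_j]$. So the outer terms contribute
\[
\sum_i\ \sum_{r\in[a_i,b_i)}\ \sum_{j>i}
\bigl(\one(a_{j-1}\leq r)-\one(b_j<r)\bigr).
\]
In the innermost sum we may replace $a_{j-1}$ by $a_j$, because $a_i$ and
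$a_m$ are both at most $r$. The result is $d((\aA,0),\bb)$.
\end{proof}

\begin{example}
Take the path $\up\up\dn\dn\up\up\dn\dn$ with $P=(1,2,0,3)$ and the first
down step marked. The pieces are $\up\up\dn\dn$, $\up\up\dn$, $\dn$, so
$\aA=(0,1)$, $\bb=(1,1,0)$ and $d((\aA,0),\bb)=1$. The vectors
$\eta^0,\dots,\eta^4$ are $001$, $011$, $111$, $211$, $221$. The only
nonzero $\inv$ is $\inv(\eta^3,I_3)=1$, in agreement with $\dinv(P)=2$.
\end{example}

\begin{proof}[Proof of Theorem~\ref{t:RHS}]
Multiply $E_{(0,\aA)}$ by the factors of $\Phi_\nu$ one at a time,
starting with $e_l(x_2,\dots,x_m)$. Lemma~\ref{l:E}(iii) and
Lemma~\ref{l:e} in $m-1$ variables give
\begin{equation}\label{e:zeros}
e_l(x_2,\dots,x_m)\,E_{(0,\aA)}=\sum_{1\notin I_0,\ |I_0|=l}
q^{\inv((0,\aA),I_0)}E_{(0,\aA)+\eps_{I_0}},
\end{equation}
since the leading zero of $(0,\aA)$ contributes nothing to $\inv$. Next
apply Lemma~\ref{l:e} to $e_{\nu_1}(x),e_{\nu_2}(x),\dots$, and divide by
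$x_1\cdots x_m$. Each choice of $I_0,I_1,\dots$ then gives the term
$q^{\sum_c\inv(\eta^c,I_c)}E_\bb$. By Lemma~\ref{l:h}, the coefficient of
$E_{(\aA,0)}$ in $h_{n-k}(\bar x)E_\bb$ is $q^{d((\aA,0),\bb)}$ if
$\bb\geq(\aA,0)$, and zero otherwise. Thus the surviving terms are
indexed by the data \eqref{e:data}, and each equals $q^{\dinv(P)}$ by
Lemma~\ref{l:dinv}.
\end{proof}

\section{The trace identity}

It remains to compare the expressions in Theorems~\ref{t:LHS}
and~\ref{t:RHS}. We first give an explicit kernel for the projection onto
polynomials along the basis $\{E_\aA\}$.

\subsection{Projection onto polynomials}

Take new variables $y_1,\dots,y_m$ and set
\[
\kappa(x;y)=\prod_{i\leq j}\frac1{1-y_j/x_i}\
\prod_{i<j}\frac{(1-q\,y_j/x_i)(1-x_j/x_i)}{1-q\,x_j/x_i},
\]
expanded as a power series in $y$. For a Laurent polynomial $g(x)$,
define $\Pol g=\CT\,g(x)\kappa(x;y)$. Since $\kappa$ has total degree
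zero, $\Pol g$ is a polynomial in $y$, and $\Pol$ preserves degree.

\begin{prop}\label{p:projection}
$\Pol E_\aA=E_\aA(y)$ if $\aA\in\NN^m$, and $\Pol E_\aA=0$ otherwise.
\end{prop}

\begin{proof}
We first show that $\Pol T_i=T_i\Pol$, where on the right $T_i$ acts on
$y$. Every Laurent polynomial has the form $g_1+(x_i-qx_{i+1})g_2$ with
$g_1,g_2$ invariant under $s_i$. By \eqref{e:Tvalues}, $T_i$ multiplies
the two summands by $q$ and $-1$. So it suffices to show that $\Pol$
preserves each type of summand. Write
\[
\kappa=S\cdot\frac{x_i-x_{i+1}}{x_i-qx_{i+1}}\cdot R,\qquad
R=(1-q\,y_{i+1}/x_i)(1-y_i/x_{i+1}).
\]
The series $S$ is symmetric in $x_i,x_{i+1}$ and, separately, in
$y_i,y_{i+1}$. With superscripts showing which variables are exchanged,
\[
R-s_i^yR=(y_{i+1}-y_i)\,\frac{x_i-qx_{i+1}}{x_ix_{i+1}},\qquad
R-s_i^xR=(y_i-qy_{i+1})(\bar x_i-\bar x_{i+1}).
\]
The constant term of a series antisymmetric in $x_i,x_{i+1}$ is zero, so
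\begin{align*}
\Pol g_1-s_i^y\Pol g_1
&=(y_{i+1}-y_i)\CT\,g_1S\,\frac{x_i-x_{i+1}}{x_ix_{i+1}}=0,\\
\Pol\bigl((x_i-qx_{i+1})g_2\bigr)
&=\tfrac12(y_i-qy_{i+1})\CT\,g_2S\,(x_i-x_{i+1})(\bar x_i-\bar x_{i+1}).
\end{align*}
The last constant term is symmetric in $y_i,y_{i+1}$, as required.

We may now assume that $\aA$ is weakly increasing, so that $E_\aA=x^\aA$.
If $\aA\notin\NN^m$, then $a_1<0$. No positive power of $x_1$ occurs in
$\kappa$, so $\Pol x^\aA=0$. If $\aA\in\NN^m$, the factors of
$x^\aA\kappa$ that involve $x_m$ or $y_m$ are
\[
\frac{f(x_m)}{1-y_m/x_m}\,\prod_{i<m}\frac{1-q\,y_m/x_i}{1-y_m/x_i},
\qquad\text{where}\quad
f(x_m)=x_m^{a_m}\prod_{i<m}\frac{1-x_m/x_i}{1-q\,x_m/x_i}.
\]
As $f$ is a power series in $x_m$, taking the constant term in $x_m$
turns the first fraction into $f(y_m)$. The two products then cancel and
leave $y_m^{a_m}$. Induction on $m$ gives $\Pol x^\aA=y^\aA$.
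\end{proof}

\subsection{Extended Delta Theorem}

\begin{thm}\label{t:trace}
If $\Phi\in\ZZ[x_1^{\pm1},\dots,x_m^{\pm1}]$ is homogeneous of degree
zero, then
\[
\CT\,\Phi W=\sum_{\aA\in\NN^{m-1}}t^{|\aA|}\,
\langle E_{(\aA,0)}\rangle\,\Phi E_{(0,\aA)}
\]
as power series in $t$.
\end{thm}

\begin{proof}
Define a degree preserving operator $A$ on $\QQ(q)[y_1,\dots,y_{m-1}]$ by
\[
Ag=\Pol\bigl(\Phi\cdot g(x_2,\dots,x_m)\bigr)\big|_{y_m=0}.
\]
Let $A_s$ be its restriction to degree $s$. We compute
$\sum_st^s\tr A_s$ in two bases.

By Lemma~\ref{l:E}(iii) and Proposition~\ref{p:projection}, the
coefficient of $E_\aA$ in $AE_\aA$ is
$\langle E_{(\aA,0)}\rangle\,\Phi E_{(0,\aA)}$. So the basis $\{E_\aA\}$
gives the right hand side. The monomial basis gives
\[
\sum_{\aA\in\NN^{m-1}}t^{|\aA|}\CT\ \Phi\,x_2^{a_1}\cdots x_m^{a_{m-1}}\,
\langle y^{(\aA,0)}\rangle\kappa(x;y)
=\CT\ \Phi\,\kappa(x;tx_2,\dots,tx_m,0).
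\]
Finally,
\[
\kappa(x;tx_2,\dots,tx_m,0)=
\frac{\prod_{i+1<j}(1-qt\,x_j/x_i)}{\prod_{i<j}(1-t\,x_j/x_i)}\,
\prod_{i<j}\frac{1-x_j/x_i}{1-q\,x_j/x_i}=W.\qedhere
\]
\end{proof}

\begin{proof}[Proof of the Extended Delta Theorem]
Both sides of \eqref{e:main} are homogeneous of degree $n$ in $X$. By
Theorems~\ref{t:LHS} and~\ref{t:RHS}, their coefficients of $X^\nu$ are
the two sides of Theorem~\ref{t:trace} for $\Phi=\Phi_\nu$.
\end{proof}

\begin{remark}
The identity of infinite series of $\GL_m$ characters in
\cite[\S6]{BHMPS} is also a case of Theorem~\ref{t:trace}. In
\eqref{e:Phi}, replace $e_\nu(x)$ by any irreducible character
$\chi_\lambda(x)$ of degree $n$, polynomial or not, and call the result
$\Phi$. Then \eqref{e:zeros} and Lemma~\ref{l:h} give
\[
\CT\,\Phi W=\sum_{\aA,I,\bb}t^{|\aA|}
q^{\inv((0,\aA),I)+d((\aA,0),\bb)}\,
\langle E_{\bb+(1^m)}\rangle\,\chi_\lambda E_{(0,\aA)+\eps_I}.
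\]
The sum is over $\aA\in\NN^{m-1}$, subsets $I\subseteq\{2,\dots,m\}$ of
size $l$, and $\bb\geq(\aA,0)$ with $|\bb|=|\aA|+n-k$. The left hand side
is the coefficient of $\chi_\lambda$ in the raising operator series of
\cite{BHMPS}. Once the order of the indices is reversed, the matrix
entries on the right are by definition the coefficients of $\chi_\lambda$
in the LLT series used there.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BGLQZ}
H.~Bai, F.~Gu, Z.~Lin, D.~Qiu and M.~Zhang, \emph{A proof of the Theta
conjecture}, arXiv:2611.12451 (2026).

\bibitem{BBD}
H.~Ben Dali, V.~Bonzom and M.~Do\l\k{e}ga, \emph{Path operators and
$(q,t)$-tau functions}, preprint (2025).

\bibitem{paths}
J.~Blasiak, M.~Haiman, J.~Morse, A.~Pun and G.~H.~Seelinger, \emph{A
shuffle theorem for paths under any line}, Forum Math. Pi \textbf{11}
(2023), e5; arXiv:2102.07931.

\bibitem{BHMPS}
J.~Blasiak, M.~Haiman, J.~Morse, A.~Pun and G.~H.~Seelinger, \emph{A
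proof of the Extended Delta Conjecture}, Forum Math. Pi \textbf{11}
(2023), e6; arXiv:2102.08815.

\bibitem{CM}
E.~Carlsson and A.~Mellit, \emph{A proof of the shuffle conjecture},
J. Amer. Math. Soc. \textbf{31} (2018), 661--697.

\bibitem{DIIP}
M.~D'Adderio, G.~Interdonato, A.~Iraci and R.~Pagaria, \emph{Leaving the
Hall: explicit formulas for Negu\c{t} operators}, arXiv:2608.14836 (2026).

\bibitem{DM}
M.~D'Adderio and A.~Mellit, \emph{A proof of the compositional Delta
conjecture}, Adv. Math. \textbf{402} (2022), 108342.

\bibitem{GHT}
A.~M.~Garsia, M.~Haiman and G.~Tesler, \emph{Explicit plethystic formulas
for Macdonald $q,t$-Kostka coefficients}, S\'em. Lothar. Combin.
\textbf{42} (1999), B42m.

\bibitem{GN}
E.~Gorsky and A.~Negu\c{t}, \emph{The trace of the affine Hecke
category}, arXiv:2201.07144 (2022).

\bibitem{HHLRU}
J.~Haglund, M.~Haiman, N.~Loehr, J.~B.~Remmel and A.~Ulyanov, \emph{A
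combinatorial formula for the character of the diagonal coinvariants},
Duke Math. J. \textbf{126} (2005), 195--232.

\bibitem{HRW}
J.~Haglund, J.~B.~Remmel and A.~T.~Wilson, \emph{The Delta Conjecture},
Trans. Amer. Math. Soc. \textbf{370} (2018), 4029--4057.

\bibitem{Haiman}
M.~Haiman, \emph{Vanishing theorems and character formulas for the
Hilbert scheme of points in the plane}, Invent. Math. \textbf{149}
(2002), 371--407.

\bibitem{Mac95}
I.~G.~Macdonald, \emph{Symmetric functions and Hall polynomials}, 2nd
ed., Oxford University Press, 1995.

\bibitem{Mac03}
I.~G.~Macdonald, \emph{Affine Hecke algebras and orthogonal polynomials},
Cambridge University Press, 2003.

\bibitem{MN}
K.~Mimachi and M.~Noumi, \emph{A reproducing kernel for nonsymmetric
Macdonald polynomials}, Duke Math. J. \textbf{91} (1998), 621--634.

\bibitem{Negut14}
A.~Negu\c{t}, \emph{The shuffle algebra revisited}, Int. Math. Res. Not.
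(2014), no.~22, 6242--6275.

\bibitem{Negut18}
A.~Negu\c{t}, \emph{Hecke correspondences for smooth moduli spaces of
sheaves}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{135} (2022),
337--418.

\end{thebibliography}

\end{document}
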